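\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\kk}{{\mathbf k}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Knotted minimal trees on every strictly convex surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Every strictly convex closed surface in three-space contains a
finite set whose minimal trees are knotted, and every two-bridge knot occurs in
this way. On one such surface, a lens, every knot occurs. This answers two
questions of Greg Kuperberg.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ku}, K.~Kuperberg settles Freedman's Problem 5.17 from Kirby's list
\cite{Ki} by constructing a finite subset of the round sphere with a knotted
minimal tree. She notes that such a set also exists on a very flat ellipsoid, and
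records two questions, which can be put as follows:

\medskip

\noindent{\bf Problem (G.~Kuperberg)} {\em On which strictly convex closed
surfaces can one find a finite set with a knotted minimal tree? Does each knot
appear in such a tree for a suitable convex surface?}

\medskip

We answer both questions. {\em Every\/} strictly convex closed surface, smooth or
not, contains a finite set all of whose minimal trees are knotted, and the knot
can be any prescribed two-bridge knot (Theorem~\ref{main}). Every knot appears on
one fixed strictly convex surface, and also on all sufficiently flat ellipsoids of
revolution (Theorem~\ref{lens}). To our knowledge, the examples of \cite{Ku} are
the only ones in the literature.

From \cite{Ku} we take the plan of joining two trees by an arc on the surface and
then replacing the arc by a fine sequence of points. The trees used there are
close to a regular hexagon inscribed in the sphere. On a general surface we
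instead knot the tree by a local construction at the two ends of the arc. An edge
that meets the surface at the angle $\frac{\pi}{3}$ can be bent by attaching a very
short branch parallel to the tangent plane. The branch reaches the surface by strict
convexity, the new edge again meets the surface at the angle $\frac{\pi}{3}$, and
the arc is free to go around the end of the branch. Doing this twice at each end
leaves enough room to tie any two-bridge knot. The two initial trees are found near
points where the surface touches its circumscribed sphere.

\section{Preliminaries and notation}

Let $Z\subset\R^3$ be compact, with finitely many components. As in \cite{Ku}, a
finite union $G$ of segments is a {\em connecting graph\/} for $Z$ if $Z\cup G$ is
connected, and a {\em minimal graph\/} if in addition its length $|G|$ is least
possible. For finite $Z$ we speak of a {\em minimal tree}.

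We use the following standard facts, see \cite{GP,Ku}. Cutting a minimal graph at
its points in $Z$ gives its {\em full components}. These are trees whose leaves lie
on distinct components of $Z$ and whose other vertices have order 3, with angles
$\frac{2\pi}{3}$. If they have $k_1,k_2,\dots$ leaves, then $Z$ has
$1+\sum(k_j-1)$ components. A minimal tree lies in the convex hull of the given
points. Call an abstract tree {\em full\/} if its vertices have order 1 or 3. If
edges of length zero are allowed, every minimal tree is a realization of a full
tree having the given points as its leaves.

\begin{lemma}\label{limit} Let $G$ be a minimal graph with pairwise disjoint full
components. Suppose that finitely many realizations of full trees, each of
positive length, have union $G$ and total length $|G|$, and that each has its
leaves at distinct leaves of $G$. Then they are the full components of $G$, vertex
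for vertex.
\end{lemma}

\begin{proof} No segment is covered twice, so each realization covers exactly the
subtree spanned by its leaves. Two such subtrees that meet have a common edge.
Hence each full component is covered by one realization, with the same leaves.
Each of its vertices of order 3 is the image of an inner vertex, and the two trees
have equally many inner vertices.
\end{proof}

If $a,a',E$ are the vertices of an equilateral triangle, then Ptolemy's inequality
gives the estimate behind Melzak's construction \cite{Me}:
\begin{equation}\label{melzak}
|x-a|+|x-a'|\geq|x-E|\qquad(x\in\R^3).
\end{equation}

Throughout, $K\subset\R^3$ is a convex body whose boundary $S$ is {\em strictly
convex}, i.e., contains no segment. For $b\in S$, let $N(b)$ be the set of {\em
normals\/} at $b$, the inward unit normals of the supporting planes. Let
$$C(b)=\{w\ |\ w\cdot n>0\text{ for all }n\in N(b)\}$$
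be the cone of directions leading into $\Int K$. By strict convexity, if $w$ is a
unit vector not in $C(b)$, then $b+\delta w\notin K$ for all $\delta>0$.

Given a unit vector $\nu\in C(b)$, the surface near $b$ has a {\em chart\/}
$$Y(x)=b+x+\varphi(x)\nu,\qquad x\perp\nu,$$
with $\varphi$ convex. The normals at $b$ are the vectors $n(g)=(\nu-g)/|\nu-g|$,
where $g$ ranges over the subdifferential $\partial\varphi(0)$. The extreme points
of $\partial\varphi(0)$ give the {\em extreme\/} normals. A point of $S$ is {\em
regular\/} if it belongs to a ball contained in $K$. Such points have only one
normal, and they are dense, since they include the points of $S$ nearest to
interior points of $K$. By \cite[Theorem 25.6]{Ro}, $\partial\varphi(0)$ is the
convex hull of the limits of gradients of $\varphi$ at points tending to $0$. As
$N$ is upper semicontinuous, it follows that {\em every extreme normal at $b$ is a
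limit of normals at regular points tending to $b$}.

An arc in $S$ is {\em good\/} if it is a finite union of planar arcs and has no
cusps. An arc is {\em monotone\/} if some linear function strictly increases along
it. Planar arcs in $S$ are convex curves, so all sufficiently short subarcs of a
good arc are monotone.

The {\em knot type\/} of a tame arc in $K$ with ends on $S$ is that of the knot
obtained by joining the ends by an arc in $S$ pushed slightly out of $K$. A tree is
{\em unknotted\/} if it lies on a properly imbedded tame disk in $K$. In that case
all its paths with ends on $S$ have trivial knot type. We say that $S$ {\em
carries\/} a knot $\kappa$ if there are a finite set $X\subset S$ and points
$a,a'\in X$ such that the path from $a$ to $a'$ in every minimal tree for $X$ has
knot type $\kappa$.

Finally, recall that arcs with one bridge are trivial, cf.\ \cite{Mi}. Suppose that a
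polygonal knot meets a convex body in a single arc, along which a nonconstant
affine function is first nonincreasing and then nondecreasing. Then this arc can be
replaced by its chord without changing the knot type. Indeed, after a small
perturbation, the level segments joining the two branches form a disk. Pushing the
arc across this disk leaves a monotone arc, which can be straightened level by level.

\section{Some special graphs}

It is convenient to let our trees end outside $K$. They will be cut off at $S$
later.

A {\em scaffold\/} consists of a continuum $\Sigma\subset S$, the {\em base}, and
two disjoint full trees $F_1,F_2$ with the following properties. The tree $F_i$
meets $\Sigma$ only in one of its leaves, the {\em foot\/} $b_i$. Its other leaves,
the {\em tips}, form a set $I_i$ disjoint from $K$. The union $F_1\cup F_2$ is the
only minimal graph for $\Sigma\cup I_1\cup I_2$. The edge at $b_i$ is the {\em
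leg}, and the unit vector $u_i$ pointing from $b_i$ along the leg is the {\em
direction\/} of $F_i$.

For a finite set $J$, let $f_J(x)$ be the length of a minimal tree for
$J\cup\{x\}$. Cutting a minimal graph at $\Sigma$ partitions the tips, so the
uniqueness requirement amounts to three conditions:

\begin{enumerate}
\item[(S1)] $F_i$ is the only minimal tree for $I_i\cup\{b_i\}$,
\item[(S2)] $f_{I_i}(v)>|F_i|$ for $v\in\Sigma\setminus\{b_i\}$,
\item[(S3)] $\sum_{J\in{\mathcal P}}\min_\Sigma f_J>|F_1|+|F_2|$ for every
partition ${\mathcal P}\neq\{I_1,I_2\}$ of $I_1\cup I_2$.
\end{enumerate}

Condition (S3) persists if the trees are moved slightly and $\Sigma$ is replaced by
any continuum in a small neighborhood of $\Sigma$. By compactness, so does (S2)
outside any fixed neighborhood of $b_i$. We refer to this as {\em stability}.

The operations below are described for $F_1$, with $b=b_1$, $u=u_1$ and
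$f=f_{I_1}$. They leave $F_2$ unchanged, and the two trees may exchange roles.

\begin{lemma}\label{gradient} For $x$ near $b$, $f(x)\geq f(b)-u\cdot(x-b)$.
Moreover, as $x,x'\to b$,
$$f(x)-f(x')=-u\cdot(x-x')+o(|x-x'|).$$
\end{lemma}

\begin{proof} For each abstract full tree, the least length of a realization with
leaves $I_1\cup\{x\}$ is a convex function of $x$, and $f$ is the minimum of these
finitely many functions. By (S1) and Lemma~\ref{limit}, only one of them attains
the minimum at $b$. So $f$ is convex near $b$. If $y$ is the other end of the leg,
then $f(x)\leq f(b)+|x-y|-|b-y|$. Hence $f$ is differentiable at $b$ with gradient
$-u$, and its subgradients at nearby points are close to $-u$.
\end{proof}

Fix a chart at $b$. A unit vector $e\perp\nu$ is {\em retreating\/} for $u$ if
$$u\cdot(e+(g\cdot e)\nu)<0\quad\text{for all }g\in\partial\varphi(0).$$
Let $\bar u$ be the projection of $u$ onto $\nu^\perp$. A retreating vector exists
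exactly when the compact convex set $\bar u+(u\cdot\nu)\partial\varphi(0)$ misses
the origin, i.e., when $\pm u\notin N(b)$. By upper semicontinuity of
$\partial\varphi$, the function $u\cdot Y$ then decreases at a uniform rate near $0$
in all directions close to $e$.

\begin{lemma}\label{push} Suppose that $\pm u\notin N(b)$, and let $e$ be
retreating for $u$.
\begin{enumerate}
\item For small $\rho>0$, define a homeomorphism $\Psi$ of $S$ by
$\Psi(Y(x))=Y(x+\frac12(\rho-|x|)e)$ for $|x|\leq\rho$, and by the identity elsewhere.
The base can be replaced by the union of $\Psi(\Sigma)$ and the planar arc
$Y([0,\frac{\rho}{2}e])$, the {\em spur}. These two sets meet only at $\Psi(b)$.
\item For every $b'\in S$ close to $b$ and every unit vector $u'$ close to $u$,
there is a scaffold in which the first tree has foot $b'$ and direction $u'$.
\end{enumerate}
\end{lemma}

\begin{proof} By Lemma~\ref{gradient}, $f\circ Y$ strictly increases in the
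direction $e$ near $0$. Thus $f>f(b)$ on $\Psi(\Sigma)$ and on the spur, except at
$b$. On the preimage of the spur $f<f(b)$, except at $b$, so this preimage meets
$\Sigma$ only at $b$. The remaining conditions hold by stability.

For Conclusion 2, fix $\rho$ and write $b'=Y(x')$. Move $F_1$ by a rigid motion $R$
close to the identity that takes $b$ to $b'$ and $u$ to $u'$, and replace the spur
by $Y([x',\frac{\rho}{2}e])$. By Lemma~\ref{gradient}, $f\circ R^{-1}$ strictly
increases along the new spur, provided that $\rho$ was chosen small and $R$ is close
enough to the identity. Stability does the rest.
\end{proof}

The next lemma attaches a short branch to the leg.

\begin{lemma}\label{branch} Suppose that near $b$ the base lies in the half-space
$H=\{x\ |\ u\cdot(x-b)\leq0\}$. There is a $\delta_0>0$ with the following property.
Let $a\notin K$ satisfy
$$b-a=\delta(u\cos\psi_0+\xi\sin\psi_0),\qquad 0<\delta<\delta_0,\quad
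\tfrac{\pi}{3}<\psi_0<\tfrac{\pi}{2},$$
where $\xi\perp u$ is a unit vector. Let $B$ be the closed ball with center $a$ and
radius $\delta$. Let $\Sigma'\subset\Sigma\cup(S\cap\partial B\cap H)$ be a
continuum that contains both feet, misses $\Int B$, and meets the circle
$\partial B\cap\partial H$ only at $b$. Put
$$m=\tfrac12u-\tfrac{\sqrt3}{2}\xi,\qquad w=m-u,$$
and let $s$ be the common point of the half-lines $b+tm$ and $a-tw$, $t>0$. Then
$\Sigma'$, $F_2$, and the tree
$$F_1'=[b,s]\cup[s,a]\cup(F_1+s-b),$$
whose direction is $m$, form a scaffold.
\end{lemma}

\begin{proof} Take $b=0$. The half-lines do meet, and $|s|<\delta$,
$|s-a|<\delta$. For small $\delta_0$, the tips $I_1+s$ lie outside $K$, and (S2)
holds for $F_2$ and $\Sigma'$.

We first minimize
$$\Phi(x,v)=|x-a|+|x-v|-u\cdot x,\qquad x\in\R^3,\ v\in H\setminus\Int B.$$
Let $\psi$ be the angle between $u$ and $v-a$. Since $|v-a|\geq\delta$ and
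$|v-a|\cos\psi\leq\delta\cos\psi_0$, we have $\psi\geq\psi_0$, with equality only on
$\partial B\cap\partial H$. Define unit vectors $m_v,w_v$ from $v-a$ in the same way
as $m,w$ were defined from $b-a$. Then
$$\Phi(x,v)\geq w_v\cdot(a-x)+m_v\cdot(x-v)-u\cdot x
=\delta\cos\psi_0+|v-a|\sin(\psi-\tfrac{\pi}{6}).$$
Also $\Phi(x,v)\geq-u\cdot v=\delta\cos\psi_0-|v-a|\cos\psi$. Using the first bound
for $\psi\leq\frac{5\pi}{6}$ and the second otherwise, we get
\begin{equation}\label{ray}
\Phi(x,v)\geq\Phi(s,0)=\delta\sin(\psi_0+\tfrac{\pi}{6}).
\end{equation}
For $v\in\Sigma'\cap H$, equality forces $v=0$ and $x=s$. Note that
$\Phi(s,0)<\delta$.

Let $G$ be any minimal graph for $\Sigma'\cup(I_1+s)\cup I_2\cup\{a\}$. With
$L=|F_1|+|F_2|+u\cdot s$, we have
\begin{equation}\label{upper}
|G|\leq|F_1'|+|F_2|\leq L+\Phi(s,0).
\end{equation}
Regard $G$ as a collection of realizations of full trees, each having one leaf on
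$\Sigma'$ and its other leaves at the tips. The edge at $a$ has length at most
$\delta$, since it could be replaced by $[a,b]$. Delete this edge, and if its other
end is an inner vertex $x$, replace the two remaining edges at $x$ by one segment.
Call the result $G^-$. As $\delta\to0$, every limit of the graphs $G^-$ is a
connecting graph for $\Sigma\cup I_1\cup I_2$ of length at most $|F_1|+|F_2|$, so it
is $F_1\cup F_2$. By Lemma~\ref{limit}, if $\delta_0$ is small, then $G^-$ has the
combinatorial type of $F_1\cup F_2$, and corresponding vertices are close. Its
second tree has length at least $|F_2|$, and its first tree meets $\Sigma'$ at a
point $v\in H$ near $b$.

If the deleted edge joins $a$ to a leaf on $\Sigma'$, then by Lemma~\ref{gradient},
$$|G|\geq|F_2|+f(v-s)+\delta\geq L+\delta,$$
contrary to (\ref{upper}). So it ends at an inner vertex $x$. As $\delta\to0$, we
have $x\to b$ and $|G|-|G^-|\to0$. Hence the new segment tends to an edge containing
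$b$, which is the leg. Thus for small $\delta_0$, the vertex $x$ is adjacent to $v$, and
$$|G|\geq|F_2|+f(x-s)+|x-a|+|x-v|\geq L+\Phi(x,v).$$
By (\ref{ray}) and (\ref{upper}), equality holds throughout, $v=b$ and $x=s$. Now
(S1) and (S2) give $G=F_1'\cup F_2$.
\end{proof}

We next show that scaffolds exist. Let $\Pi$ be the $xy$-plane and $\kk=(0,0,1)$.

\begin{lemma}\label{four} Let $p_1,p_2\in\Pi$ and $|p_1-p_2|>2.8\,r>0$. Let $J$
consist of one or both of the points $p_1\pm\sqrt3r\kk$, and one or both of the
points $p_2\pm\sqrt3r\kk$. Then $f_J>2r\cdot\#J$ on $\Pi$.
\end{lemma}

\begin{proof} Take $r=1$ and put $d=|p_1-p_2|$.

Suppose that $\#J=2$. Folding the tree across $\Pi$, we may assume that both points
are above $\Pi$. Apply (\ref{melzak}) to them, with $E$ directly above their
midpoint. This gives $f_J\geq\sqrt3+\frac{\sqrt3}{2}d>4$ on $\Pi$.

Suppose that $\#J=3$, with both points $p_1\pm\sqrt3\kk$ in $J$. Apply
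(\ref{melzak}) to these two, with $E$ on the line through $p_1$ and $p_2$, on the
side away from $p_2$. Every tree containing $J$ has length at least
$\sqrt{(d+3)^2+3}>6$.

Suppose that $\#J=4$. A full tree with these four leaves pairs them in one of three
ways. If it pairs them along the sides of the rectangle, then applying
(\ref{melzak}) twice gives the lower bound $d+6$ or $\sqrt3\,d+2\sqrt3$. If it pairs
them along the diagonals, its length is at least $2\sqrt{d^2+12}$. All three
numbers exceed 8.
\end{proof}

\begin{lemma}\label{start} There is a scaffold in which the angular distance from
$u_i$ to $N(b_i)$ equals $\frac{\pi}{6}$ for $i=1,2$.
\end{lemma}

\begin{proof} Let the smallest ball containing $K$ be the unit ball. Then the origin
is a convex combination $\sum\lambda_jc_j$ of at most four unit vectors $c_j\in S$.
In particular, $0\in K$. We may assume that $\lambda_1\geq\frac14$. Taking the inner
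product with $c_1$ shows that $c_1\cdot c_j\leq-\frac13$ for some $j$, say $j=2$.
Choose coordinates so that
$$c_1=(-\sin\beta,\cos\beta,0),\quad c_2=(\sin\beta,\cos\beta,0),\qquad
\arcsin\sqrt{2/3}\leq\beta\leq\tfrac{\pi}{2}.$$
The open chord $(c_1,c_2)$ lies in $\Int K$. Let $D=K\cap\Pi$, and let $\Gamma$ be
the arc of $\partial D$ from $c_1$ to $c_2$ lying above the chord, in $y\geq\cos\beta$.
The base will be a subarc of $\Gamma$. We describe $F_1$; the construction of $F_2$
is the same with the $x$-axis reversed.

Put $r=\frac{7}{16}$. Call $p=(p_x,p_y,0)$ {\em admissible\/} if
$$|p|^2>1-3r^2\quad\text{and}\quad p_x<-1.4\,r.$$
Let
$$m(\alpha)=(\sin\alpha,-\cos\alpha,0),\quad t(\alpha)=(\cos\alpha,\sin\alpha,0),
\quad p(\gamma)=c_1+r\,m(\gamma).$$
For $0\leq\gamma\leq\beta-\frac{\pi}{6}$, the point $p(\gamma)$ is admissible.
Indeed, $|p(\gamma)|^2\geq1-\sqrt3r+r^2>1-3r^2$ since $4r>\sqrt3$, and
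$$-p(\gamma)_x\geq(1-\tfrac{\sqrt3}{2}r)\sin\beta+\tfrac{r}{2}\cos\beta>0.62>1.4\,r.$$
(The middle expression is concave in $\beta$, with values $0.633\ldots$ and
$0.621\ldots$ at the ends of the range.)

\medskip

{\em The foot.} Let $\gamma$ be the largest number in $[0,\beta-\frac{\pi}{6}]$ for
which the open disk of radius $r$ about $p=p(\gamma)$ misses $\Gamma$; the number
$0$ has this property. Let $b$ be the last point of $\Gamma$ on the boundary of this
disk, and let $\Gamma_b$ be the subarc from $b$ to $c_2$. Write $p=b+rm(\alpha)$.
Since $b$ is not below the chord, $|\alpha|\leq\gamma\leq\frac{\pi}{3}$. Put
$m=m(\alpha)$ and $t=t(\alpha)$. We claim that one of the following holds:
\begin{enumerate}
\item[(a)] $b=c_1$, and $m$ makes the angle $\frac{\pi}{6}$ with the normal $-c_1$,
\item[(b)] $m$ is the inward normal of a supporting line of $D$ at $b$.
\end{enumerate}

To see this, let $q\neq c_1$ be a point of $\Gamma$ nearest to some $p(\gamma')$,
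$0\leq\gamma'\leq\beta-\frac{\pi}{6}$, and at distance at most $r$ from it. The segment
from $q$ to $p(\gamma')$ crosses the line of the chord inside the open disk of radius
$r$ about $p(\gamma')$, and hence crosses the open chord. So $p(\gamma')-q$ points into
the interior of $D$. It also makes an angle of at least $\frac{\pi}{2}$ with both
one-sided tangents of $\Gamma$ at $q$. Therefore $\Gamma$ has a tangent line at $q$,
with inward normal $p(\gamma')-q$. If $b\neq c_1$, this gives (b) at once. If $b=c_1$
and $\gamma<\beta-\frac{\pi}{6}$, let $\gamma'$ decrease to $\gamma$. The nearest points
$q$ are different from $c_1$, they tend to $c_1$ by the choice of $b$, and (b) follows
in the limit. The remaining case is (a).

Let $t(\alpha')$ be the direction in which $\Gamma_b$ leaves $b$. If $b\neq c_1$,
then $\alpha'=\alpha$. If $b=c_1$, then $0\leq\alpha\leq\alpha'\leq\beta$, because
$\Gamma$ lies in the unit disk and misses the open disk about $p$. In both cases $t$
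is in the closed tangent cone of $D$ at $b$, so
\begin{equation}\label{tangent}
t\cdot n\geq0\quad\text{for all }n\in N(b).
\end{equation}
The point $b$ has negative $x$-coordinate and is at most $\frac r2$ above the
chord. So the direction from $b$ to $c_2$ is $t(\alpha'')$ with
$-\frac{\pi}{6}\leq\alpha''\leq0$. By convexity, the directions from $b$ to the points
of $\Gamma_b$ lie between $t(\alpha'')$ and $t(\alpha')$. It follows that
$\alpha\geq-\frac{\pi}{6}$ and that $(v-b)\cdot t\geq0$ for $v\in\Gamma_b$.

\medskip

{\em The direction.} For $0\leq\theta\leq\frac{\pi}{2}$, let
$$m_\theta=m(\alpha-\theta)=m\cos\theta-t\sin\theta,\qquad p_\theta=b+rm_\theta.$$
If $v\in\Gamma_b\setminus\{b\}$, then
$$|v-b|^2>2r\max\{0,(v-b)\cdot m\}\geq2r\,(v-b)\cdot m_\theta,$$
that is,
\begin{equation}\label{outside}
|v-p_\theta|>r.
\end{equation}
Each $p_\theta$ is admissible. Its $x$-coordinate is at most that of $p$, since
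$\sin(\alpha-\theta)\leq\sin\alpha$. Next, $b\cdot m\leq0$; in Case (b) this is
because $0\in D$. Also
$$b\cdot t=p\cdot t=-\sin(\beta-\alpha)+r\sin(\gamma-\alpha)\leq-\tfrac12+r<0.$$
Hence $b\cdot m_\theta\geq b\cdot m$ and $|p_\theta|\geq|p|$.

Consider the three unit vectors $m_\theta$ and
$\frac12m_\theta\pm\frac{\sqrt3}{2}\kk$. For $\theta=0$, one of them is within
$\frac{\pi}{6}$ of $N(b)$. This is clear in Case (a). In Case (b), the supporting line
extends to a supporting plane of $K$, whose normal is $m\cos\chi+\kk\sin\chi$ with
$|\chi|<\frac{\pi}{2}$, while the three vectors correspond to
$\chi=0,\pm\frac{\pi}{3}$. For $\theta=\frac{\pi}{2}$, all three are at distance at
least $\frac{\pi}{6}$ from $N(b)$, by (\ref{tangent}). So for some $\theta$, one of
them, $u$, is at distance exactly $\frac{\pi}{6}$.

\medskip

{\em The trees.} If $u=\frac12m_\theta\pm\frac{\sqrt3}{2}\kk$, let $F_1$ be the
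segment from $b$ to the tip $p_\theta\pm\sqrt3r\kk$. If $u=m_\theta$, let $F_1$ be the
minimal tree for $b$ and the two tips $p_\theta\pm h\kk$, where $h$ is slightly
smaller than $\sqrt3r$. This tree is a triod with direction $u$, and
$$f(v)=|v-p_\theta|+\sqrt3h\quad\text{for }v\in\Pi,\ |v-p_\theta|\geq r.$$
By admissibility, the tips lie outside the unit ball. Construct $F_2$ in the same
way, and let $\Sigma$ be the subarc of $\Gamma$ between the two feet, which lie on
opposite sides of the $y$-axis.

Condition (S1) is clear, and (S2) follows from (\ref{outside}). For $h=\sqrt3r$, each
nonempty $J\subset I_i$ has $\min_\Sigma f_J=2r\cdot\#J$. So by Lemma~\ref{four}, (S3)
holds for all partitions with a block meeting both $I_1$ and $I_2$, and this remains
true for slightly smaller $h$. Every other partition in (S3) splits the pair of tips of
a triod, which replaces $r+\sqrt3h$ by the larger number $2\sqrt{r^2+h^2}$.
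\end{proof}

If $S$ is not smooth, the feet just obtained may be singular points. The next lemma
removes this difficulty.

\begin{lemma}\label{regular} There is a scaffold in which, for $i=1,2$, the foot $b_i$
is regular and $u_i$ makes the angle $\frac{\pi}{6}$ with the normal at $b_i$.
\end{lemma}

\begin{proof} Start with the scaffold of Lemma~\ref{start} and treat one tree at a
time. It suffices to obtain a scaffold with the same foot $b$ whose direction $u'$
makes the angle $\frac{\pi}{6}$ with an {\em extreme\/} normal $n'$, and satisfies
$\pm u'\notin N(b)$. For then there are regular points near $b$ with normals near $n'$,
and Conclusion 2 of Lemma~\ref{push} applies. Let $n_0$ be the normal nearest to $u$.

\medskip

{\em Case 1: $u\in C(b)$.} Use the chart with $\nu=u$. Then $n_0=n(g_0)$, where $g_0$
is the point of $\partial\varphi(0)$ nearest to the origin, and
$|g_0|=\tan\frac{\pi}{6}$. Take a supporting line of $\partial\varphi(0)$ through the
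origin. This gives a unit vector $e_0\perp u$ and an extreme point $g'$ such that
$g\cdot e_0\leq0=g'\cdot e_0$ for all $g\in\partial\varphi(0)$. Put $n'=n(g')$ and
$|g'|=\tan\theta$. If $\theta=\frac{\pi}{6}$, take $u'=u$.

Suppose that $\frac{\pi}{6}<\theta<\frac{\pi}{2}$. For a unit vector $\omega\perp u$, let
$$m=\tfrac12u+\tfrac{\sqrt3}{2}\omega,\qquad w=m-u.$$
As $\omega$ runs along the quarter circle from $-g'/|g'|$ to $-e_0$, the product
$m\cdot n'$ goes from $\cos(\theta-\frac{\pi}{3})>\frac{\sqrt3}{2}$ to
$\frac12\cos\theta$. Choose $\omega$ with $m\cdot n'=\frac{\sqrt3}{2}$. Then
$\omega\cdot e_0<0$. Thus $-\sqrt3\,\omega\notin\partial\varphi(0)$, which means that
$m\notin N(b)$. Also $-m\notin N(b)$, since $m\cdot u>0$. Furthermore,
$\omega\neq-g_0/|g_0|$, so that
$$w\cdot n_0=-\tfrac{\sqrt3}{4}\,(1+\omega\cdot g_0/|g_0|)<0.$$

For $\varepsilon>0$, the unit vector $e$ in the direction of $e_0-\varepsilon g_0$ is
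retreating. The corresponding spur leaves $b$ in the direction
$e+(\max_g g\cdot e)u$, which tends to $e_0$ as $\varepsilon\to0$. So for small
$\varepsilon$, this direction has negative inner product with $w$. Change the base by
Conclusion 1 of Lemma~\ref{push}. Turn $w$ toward $u$ so slightly that the resulting
vector $w'$ still has negative inner products with this direction and with $n_0$. For
small $\delta$, the point $a=b+\delta w'$ is outside $K$, and the closed ball of radius
$\delta$ about $a$ meets the base only at $b$. Lemma~\ref{branch}, with $\xi=-\omega$,
gives a scaffold with direction $u'=m$.

\medskip

{\em Case 2: $u\notin C(b)$.} Some extreme normal $n'$ satisfies $u\cdot n'\leq0$, so
the angle between $n_0$ and $n'$ is at least $\frac{\pi}{3}$. Extend the great circle
arc from $n_0$ to $n'$ by $\frac{\pi}{6}$, and call its end $w$. Then $w\cdot n_0\leq0$,
so $w\notin C(b)$. Also $w\notin N(b)$, because $n'$ is extreme and $N(b)$ lies in an
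open hemisphere. If $w\in-N(b)$, move $w$ along the circle of radius $\frac{\pi}{6}$
about $n'$ to a point just outside $-N(b)$. This is possible since $-N(b)$ is
spherically convex and does not contain $n'$. As $-N(b)$ is at positive distance from
$N(b)$ and $C(b)$, we have in any case
$$w\cdot n'=\tfrac{\sqrt3}{2},\qquad w\notin C(b),\qquad\pm w\notin N(b).$$

Discard $F_1$. In any chart at $b$, choose $e$ retreating for $w$. Replace the part of
the base in a small disk $Y(\{|x|\leq\rho\})$ by the boundary of this disk and the arc
$Y([0,\rho e])$. By stability, $F_2$ is the only minimal graph for $I_2$ together with
the new base $\Sigma'$. For small $\delta$, the point $a=b+\delta w$ is outside $K$, and
$b$ is its only nearest point in $\Sigma'$. As in the proof of Lemma~\ref{branch},
deleting the edge at $a$ from a minimal graph for $\Sigma'\cup I_2\cup\{a\}$ leaves a
graph that tends to $F_2$ as $\delta\to0$. Since $b\notin F_2$, for small $\delta$ this
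edge joins $a$ directly to $\Sigma'$. So $\Sigma'$, $[b,a]$ and $F_2$ form a scaffold
with $u'=w$.
\end{proof}

The last lemma of this section adds a loop to the base, and it can be iterated.

\begin{lemma}\label{ring} Suppose that $b$ is regular and $u$ makes the angle
$\frac{\pi}{6}$ with the normal $n$. Then there is another scaffold with the same feet
and the same property, such that:
\begin{enumerate}
\item $F_1$ is replaced by $[b,s]\cup[s,a]\cup(F_1+s-b)$, where $s\in\Int K$ and
$a\notin K$ lie in the plane through $b$ spanned by $u$ and $n$,
\item there is a disk $\Delta\subset S$ whose interior contains $b$ and the point
$[s,a]\cap S$, and the new base meets $\Delta$ in the union of $\partial\Delta$ and a
spur from $b$ to $\partial\Delta$.
\end{enumerate}
The points $s,a$, the disk $\Delta$, and all changes to the base can be confined to any
given neighborhood of $b$.
\end{lemma}

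\begin{proof} By Lemma~\ref{push}, we may assume that near $b$ the base lies in the
half-space $H$ of Lemma~\ref{branch}. Choose coordinates with $b=0$, $n=(0,0,1)$ and
$u=(-\frac12,0,\frac{\sqrt3}{2})$. Since $b$ is regular, there is an $R>0$ such that
$0\leq v_z\leq|v|^2/(2R)$ for all $v\in S$.

Take a small $\delta<\frac R3$. By strict convexity, $(\delta,0,0)\notin K$. So
$a=\delta(\cos\tau,0,\sin\tau)\notin K$ for small $\tau>0$. Let $B$ be the closed ball
of radius $\delta$ about $a$. Near $b$, the surface is the graph of a function with
small Lipschitz constant. Hence $S\cap B$ is a disk, lying over a region star-shaped
about the projection of $a$, and its boundary is $\Lambda=S\cap\partial B$. For
$v\in\Lambda\setminus\{b\}$ we have $|v|^2=2\delta(v_x\cos\tau+v_z\sin\tau)$. Thus
$v_x\geq|v|^2/(2\delta)-v_z$, and
$$2u\cdot v=-v_x+\sqrt3v_z\leq
|v|^2\Bigl(\frac{1+\sqrt3}{2R}-\frac{1}{2\delta}\Bigr)<0.$$
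Therefore Lemma~\ref{branch} applies to the continuum
$\Sigma'=(\Sigma\setminus\Int B)\cup\Lambda$, with $\psi_0=\frac{\pi}{3}+\tau$. The new
direction is $m=(\frac12,0,\frac{\sqrt3}{2})$, and $s\in\Int K$. The segment $[s,a]$
lies in $\Int B$.

Now apply Conclusion 1 of Lemma~\ref{push} with $\nu=n$ and $e=(-1,0,0)$, which is
retreating for $m$, and put $\Delta=\Psi(S\cap B)$. For small $\rho$, the map $\Psi$
fixes the point $[s,a]\cap S$, and the preimage of the spur lies in $\Int B\cup\{b\}$.
This gives Conclusion 2.
\end{proof}

\section{Knotted minimal trees}

We first justify replacing arcs by finite sets. Some care is needed to exclude small
knots, since we want the exact knot type.

\begin{lemma}\label{finite} Let $Z\subset S$ be a union of finitely many disjoint points
and good arcs, with a unique minimal graph $G$. Suppose that each point of $G\cap Z$ is
an isolated point of $Z$ or an end of an arc, and lies on only one edge of $G$. Let
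$a,a'$ be leaves of the tree $Z\cup G$ such that the path $A$ between them contains all
arcs of $Z$. Then for every large $k$ there is a $k$-point set $X\subset Z$ containing
$a,a'$ such that the path from $a$ to $a'$ in every minimal tree for $X$ has the knot
type of $A$.
\end{lemma}

\begin{proof} By minimality, an edge of $G$ makes an angle of at least $\frac{\pi}{2}$
with an arc on which it ends. So $A$ has no cusps, and its short subarcs are monotone.
We can therefore divide the arcs of $Z$ into planar pieces so short that:
\begin{enumerate}
\item the union of two adjacent pieces is monotone,
\item the convex hull of a piece misses the hulls of the nonadjacent pieces and the
edges of $G$ that do not end on the piece,
\item the polygonal arc $P$ obtained from $A$ by replacing the pieces by their chords
has the knot type of $A$.
\end{enumerate}

Open a short gap at each division point, call the resulting set $Z'$, and let $G'$ be any
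minimal graph for $Z'$. The number of its edges is bounded. As the gaps shrink, every
limit of the graphs $G'$ is a connecting graph for $Z$ of length at most $|G|$, so it is
$G$. A full component of $G'$ that shrinks to a point must be a segment across a gap.
Lemma~\ref{limit} applies to the limits of the others. Thus for short gaps, which we now
fix, every $G'$ consists of a graph close to $G$, vertex for vertex, and one short segment
across each gap. The convex hulls of the components $Z_j$ of $Z'$ are disjoint, and each
meets only those edges of $G'$ that end on $Z_j$. In the path from $a$ to $a'$ in
$Z'\cup G'$, replace the part in each $Z_j$ by its chord, and call the result $P'$. It is
obtained from $P$ by a small perturbation that replaces each division vertex by a short
edge. By Condition 1, $P'$ is monotone near these edges, so it has the knot type of $A$.

Choose $k$-point sets $X_k\subset Z'$ containing all isolated points and ends of arcs,
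with the distances between consecutive points on each arc at most $\varepsilon_k\to0$.
Let $T_k$ be any minimal tree for $X_k$, and $A_k$ its path from $a$ to $a'$. It suffices
to find, in every subsequence, a further subsequence along which $A_k$ has the required
knot type. The lengths $|T_k|$ are bounded, since $Z'$ has finite length.

Let $T_k^j$ be the subtree spanned by $X_k\cap Z_j$. Each of its edges separates two
consecutive points of $X_k\cap Z_j$ in $T_k$, so it has length at most $\varepsilon_k$.
Suppose that $T_k^j$ has a point at distance at least $2\eta$ from $Z'$. Then it contains
a path with at least $\eta/\varepsilon_k-1$ vertices at distance at least $\eta$ from
$Z'$. These vertices have order 3, and the branches leaving the path there are disjoint
and reach $Z'$. So $|T_k|\geq\eta(\eta/\varepsilon_k-1)$, which is impossible for fixed
$\eta$ and large $k$. Hence $T_k^j\to Z_j$ in the Hausdorff metric. The rest of $T_k$ is a
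minimal graph for $\bigcup_jT_k^j$. By Lemma~\ref{limit}, along a subsequence it converges,
vertex for vertex, to one of the graphs $G'$.

For each arc $Z_j$, let $U_j$ be the set of points of $K$ within a small fixed distance of
its convex hull. For large $k$, the set $T_k\cap U_j$ consists of $T_k^j$ and initial
segments of one or two edges of $A_k$. The set $A_k\cap U_j$ is an arc whose ends converge
to those of $P'\cap U_j$. Let $\zeta$ be a nonconstant affine function vanishing on $Z_j$.
For $x,x'\in A_k\cap U_j$, the part of $T_k$ between $x$ and $x'$, side branches included,
is a minimal tree for $x,x'$ and some points of $Z_j$. So the values of $\zeta$ on it lie in
the convex hull of $\{0,\zeta(x),\zeta(x')\}$. It follows that $\zeta$ or $-\zeta$ is first
nonincreasing and then nondecreasing along $A_k\cap U_j$. The same is clearly true along
$P'\cap U_j$. Thus all these arcs can be replaced by their chords without changing the knot
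types. After this replacement $A_k$ converges to $P'$ vertex for vertex, so the knot types
agree for large $k$.
\end{proof}

\begin{thm}\label{main} Every strictly convex closed surface in $\R^3$ carries every
two-bridge knot. In particular, it contains a finite set all of whose minimal trees are
knotted.
\end{thm}

\begin{proof} Take the scaffold of Lemma~\ref{regular} and apply Lemma~\ref{ring} twice at
each foot, the second time on a much smaller scale than the first. Denote the resulting
scaffold by $\Sigma,F_1,F_2$. At $b_i$, let $\Delta_i'$ be the first disk and $\Delta_i$ the
second. Let $a_i$ be the point where the first added branch, slightly translated by the
second step, crosses $S$. Then $\Delta_1'\cap\Delta_2'=\emptyset$,
$$b_i\in\Int\Delta_i,\quad\Delta_i\subset\Int\Delta_i',\quad
a_i\in\Int\Delta_i'\setminus\Delta_i,\quad
\partial\Delta_i\cup\partial\Delta_i'\subset\Sigma,$$
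and $\Sigma$ meets $\Int\Delta_i$ only in the spur.

The path $A_i$ from $a_i$ to $b_i$ in $F_i$ is short and planar, and its interior lies in
$\Int K$. So $A_1\cup A_2$ is a trivial tangle in $K$. Let $\kappa$ be a two-bridge knot. It
is the union of this tangle and two disjoint arcs in $S$, see \cite[Chapter 12]{BZ}. In
other words, there is an arc $\sigma$ from $b_1$ to $b_2$ in $S\setminus\{a_1,a_2\}$ such
that $A=A_1\cup\sigma\cup A_2$ has knot type $\kappa$. This property is preserved when
$\sigma$ is moved by an isotopy of $S$ fixing $a_1,a_2,b_1,b_2$.

We may assume that $\sigma\cap\Delta_i$ is the spur. Let $U$ be a small open neighborhood in
$S$ of the compact set $\Sigma\setminus\Int(\Delta_1\cup\Delta_2)$, which contains neither
foot. The components of the complement of the continuum $\Sigma\cup\Delta_1\cup\Delta_2$ in
$S$ are open disks. Each contains at most one of $a_1,a_2$, since $\partial\Delta_1'$
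separates these points. The compact set $S\setminus(U\cup\Delta_1\cup\Delta_2)$ meets
finitely many components. In each of them it can be shrunk into a small disk missing
$\sigma$ by a compactly supported isotopy fixing $a_1$ and $a_2$. Apply the inverse
isotopies to $\sigma$. Then $\sigma$ consists of the two spurs and an arc in $U$. A further
small isotopy, fixed near the feet, makes $\sigma$ a good arc. By stability, $\sigma$, $F_1$
and $F_2$ form a scaffold.

Now cut the trees off at $S$. Let $F_i^*$ be the closure of the component of
$F_i\cap\Int K$ containing the interior of the leg, and let $Z\subset S$ consist of $\sigma$
and the leaves of $F_1^*$ and $F_2^*$. Any connecting graph for $Z$, together with the
discarded parts of $F_1$ and $F_2$, is a connecting graph for $\sigma\cup I_1\cup I_2$.
Hence $F_1^*\cup F_2^*$ is the only minimal graph for $Z$. The path from $a_1$ to $a_2$ in
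$Z\cup F_1^*\cup F_2^*$ is $A$, and Lemma~\ref{finite} completes the proof.
\end{proof}

\begin{thm}\label{lens} The strictly convex surface $10|z|=1-x^2-y^2$ carries every knot.
Each knot is also carried by the ellipsoid $x^2+y^2+z^2/\lambda^2=1$ for all sufficiently
small $\lambda>0$.
\end{thm}

\begin{proof} Both surfaces have the form $|z|=g(\varrho)$, where
$\varrho=\sqrt{x^2+y^2}\leq1$. Vertical projection identifies them with two copies of the
unit disk glued along the rim $\varrho=1$.

Take a spherical diagram of the knot with $c\geq1$ crossings. There is a simple closed curve
that follows the overstrand near each crossing and is otherwise transverse to the diagram.
Make this curve the rim. We may assume that off the rim the diagram is polygonal in both
disks, and that it always reaches the rim radially. Remove a small open arc away from the
rim, leaving ends $a,a'$. At each crossing, remove the part of the understrand with
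$\varrho>1-\varepsilon$. The remaining set $Z$ consists of $c+1$ disjoint good arcs. The $c$
vertical chords closing the gaps in the understrands form a connecting graph $G$. Each has
length $\ell=2g(1-\varepsilon)$. Replacing a removed arc by its chord pushes the understrand
into $K$, so the arc $Z\cup G$ has the given knot type.

By compactness, there is an $\eta>0$, independent of $g$ and of small $\varepsilon$, with the
following property. If two points on different components of $Z$ have vertical projections
less than $\eta$ apart, then either
\begin{enumerate}
\item both are near the same crossing, on the rim or on the radial understrand, or
\item they are in opposite disks, and both have $\varrho\leq1-\eta$.
\end{enumerate}
Suppose that
\begin{equation}\label{thin}
2\ell<\varepsilon,\qquad c\ell<\eta,\qquad c\ell<2g(1-\eta).
\end{equation}
A full component of a minimal graph for $Z$ has length at most $c\ell$. So the second
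possibility cannot occur for two of its leaves, and it has two or three leaves, all near one
crossing. If one leaf is on the rim, the length of the component is at least
$\varepsilon>2\ell$. Otherwise it joins the two halves of the understrand, and its length is
at least $\ell$, with equality only for the vertical chord. Thus a full component with $k_j$
leaves is longer than $(k_j-1)\ell$ unless it is one of the chords. Since $\sum(k_j-1)=c$, the
only minimal graph is $G$, and Lemma~\ref{finite} applies.

For the first surface $\ell<\frac25\varepsilon$, so (\ref{thin}) holds for small $\varepsilon$.
For the ellipsoid, the last inequality in (\ref{thin}) does not depend on $\lambda$. Choose
$\varepsilon$ to satisfy it; the other two then hold for small $\lambda$.
\end{proof}

Freedman also asked about the measure of the set of $k$-tuples with an unknotted minimal tree,
see \cite{Ku}. For large $k$ it is never full:

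\begin{coro} On every strictly convex closed surface $S$ and for all sufficiently large $k$, the
set of $k$-tuples all of whose minimal trees are knotted has nonempty interior in $S^k$.
\end{coro}

\begin{proof} Let $X$ be a $k$-point set obtained for the trefoil in the proof of
Theorem~\ref{main}. Consider minimal trees for $k$-tuples tending to $X$. Along a subsequence they
are realizations of one full tree, converging to a realization of a minimal tree $T$ for $X$. The
points of $X$ are extreme points of $K$, so they have order at most 2 in $T$. Two inner vertices
with the same limit would produce a point of $X$ of order at least 3, or another point of order at
least 4. Hence no edge of the path between the two distinguished leaves collapses, except possibly
the first and the last. So this path eventually has the knot type of its limit.
\end{proof}

The constructions leave the following questions:

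\begin{enumerate}
\item Which strictly convex surfaces carry every knot?

\item Is there one number $k$ such that every strictly convex closed surface contains $k$ points
with a knotted minimal tree?

\item Does the boundary of every convex polytope carry a nontrivial knot? Strict convexity is used
in an essential way in Lemma~\ref{ring}.
\end{enumerate}

\end{document}
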